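\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Rco}{Rco}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}

\title[Vectorial eikonal equations with Lipschitz data]{Vectorial eikonal equations with Lipschitz data\\ and nowhere $C^1$ absolute minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Dirichlet problem for the eikonal equation $|Du|=1$, where $u:\Omega\subset\R^n\to\R^m$ and the datum $\varphi$ is merely Lipschitz with $|D\varphi|\le1$. We prove that it is solvable for all such data if and only if $m=1$ or $n\le2$. The same threshold governs piecewise affine approximation within the open unit ball. In particular, the existence theorems for vectorial differential inclusions do not extend from piecewise $C^1$ to Lipschitz data, which answers a question of Dacorogna and Marcellini. The positive result in the plane fails for general convex constraints. Finally, we find quadratic forms $H$, arbitrarily close to the squared Euclidean norm, for which the functional $\esssup H(Du)$ has an absolute minimizer that is $C^1$ on no open set.
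\end{abstract}

\section{Introduction}
Differential inclusions of the form
\begin{equation}\label{incl}
Du\in E\ \text{ a.e.~in }\Omega,\qquad u=\varphi\ \text{ on }\partial\Omega,
\end{equation}
with $\Omega\subset\R^n$ bounded and open and $E\subset\R^{m\times n}$ compact, arise in the study of microstructure, isometric maps and variational problems in $L^\infty$. Under structural assumptions on $E$, they can be solved by the Baire category method \cite{DM98,DM99} or by convex integration \cite{MS03}. The usual hypothesis on the datum is
\begin{equation}\label{compat}
D\varphi\in E\cup\inte\Rco E\quad\text{a.e.~in }\Omega,
\end{equation}
where $\Rco E$ is the rank-one convex hull of $E$. In the scalar case $m=1$, every Lipschitz function with \eqref{compat} is allowed \cite{BF94,DP99,DM99}. The vectorial theorems require $\varphi$ to be piecewise $C^1$. They cover Lipschitz data when the hull is convex and $D\varphi$ stays in a compact subset of its interior.

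The treatment of Lipschitz data and the related approximation problem are among the open problems listed by Dacorogna and Marcellini in \cite[Section~1.5]{DM99}. We address them in the following form:
\begin{itemize}
\item[(Q1)] Do the vectorial existence theorems remain true for all Lipschitz maps $\varphi$ satisfying \eqref{compat}?
\item[(Q2)] Can a Lipschitz map with gradient in an open set be approximated by piecewise affine maps with the same boundary values and gradient in the same set, as is the case for $m=1$?
\end{itemize}

For scalar approximation results we refer to \cite[Chapter~10]{DM99} and \cite{DMu19}. The closest vectorial work that we know of is by Kirchheim, Spadaro and Sz\'ekelyhidi \cite{KSS15}. For $m=n$ and the operator norm, they identify the set on which a $1$-Lipschitz extension is unique and construct extensions that are isometric elsewhere. Their argument uses Kirszbraun's theorem and is tied to that norm.

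The model case of \eqref{incl} is the eikonal equation, in which $E$ is the unit sphere of the Euclidean (Frobenius) norm and \eqref{compat} reads $|D\varphi|\le1$. Our first theorem answers (Q1) and (Q2) for this case in all dimensions.

\begin{Theorem}\label{theo:eikonal}
Let $\Omega\subset\R^n$ be non-empty, bounded and open, and let $\eps>0$.
\begin{itemize}
\item[$(i)$] Suppose that $m=1$ or $n\le2$. For every $\varphi\in W^{1,\infty}(\Omega;\R^m)$ with $|D\varphi|\le1$ a.e., there is $u\in\varphi+W_0^{1,\infty}(\Omega;\R^m)$ with $|Du|=1$ a.e.~and $\|u-\varphi\|_\infty<\eps$. If $|D\varphi|<1$ a.e., there is also a piecewise affine $v\in\varphi+W_0^{1,\infty}(\Omega;\R^m)$ with $|Dv|<1$ a.e.~and $\|v-\varphi\|_\infty<\eps$.
\item[$(ii)$] Suppose that $m\ge2$ and $n\ge3$. There are a Lipschitz map $\varphi$ with $|D\varphi|<1$ a.e.~and a set $S\subset\Omega$ with $\mathcal L^n(\Omega\setminus S)<\eps$ such that every $u\in\varphi+W_0^{1,\infty}(\Omega;\R^m)$ with $|Du|\le1$ a.e.~satisfies $Du=0$ a.e.~in $S$. For this datum, neither of the maps in $(i)$ exists, however large $\|u-\varphi\|_\infty$ and $\|v-\varphi\|_\infty$ are allowed to be.
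\end{itemize}
\end{Theorem}

The new cases in $(i)$ are those with $n=2$ and $m\ge2$. They depend on the choice of the constraint, since in general (Q1) has a negative answer in the plane as well.

\begin{Theorem}\label{theo:plane}
Let $n=2$ and $m\ge6$. There are a compact convex set $K\subset\R^{m\times2}$ with $0\in\inte K$ and, for every non-empty bounded open $\Omega\subset\R^2$, a Lipschitz map $\varphi$ with $D\varphi\in K$ a.e.~such that \eqref{incl} has no solution for $E=\partial K$.
\end{Theorem}

The counterexamples rest on the link between inclusions and supremal functionals. The maps with $H(Du)\le1$ a.e.~form a sublevel set of
\begin{equation}\label{J}
J(u,\Omega):=\esssup_{x\in\Omega}H(Du(x)),
\end{equation}
and a divergence-free field that is normal to the constraint determines all these maps on its support. This duality was developed for vectorial problems by Katzourakis and Moser \cite{KM25}; see also \cite{Mos26}. We construct such fields on arbitrarily thin sets and place these sets densely. Continuity then determines the competitors in places where the constraint is not active at all. Dense sets of small measure are a familiar source of counterexamples when $H$ depends measurably on $x$, cf.~\cite{GPP06}. Here, the boundary values alone produce them.

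After an arbitrarily small change of the norm, the same mechanism determines the competitors everywhere. Recall that $\varphi$ is an absolute minimizer of \eqref{J} if it minimizes $J(\cdot,\Omega)$ for its own boundary values on every bounded open set $\Omega$.

\begin{Theorem}\label{theo:rigid}
Let $n\ge3$, $m\ge4$ and $0<\eps<1$. There are a quadratic form $H$ on $\R^{m\times n}$ with $\bigl|H(A)-|A|^2\bigr|\le\eps|A|^2$ for all $A$, and a bounded Lipschitz map $\varphi:\R^n\to\R^m$, such that:
\begin{itemize}
\item[$(i)$] $H(D\varphi)<1$ a.e.~in $\R^n$;
\item[$(ii)$] for every bounded open $\Omega$, the only $u\in\varphi+W_0^{1,\infty}(\Omega;\R^m)$ with $H(Du)\le1$ a.e.~is $u=\varphi$;
\item[$(iii)$] $\|D\varphi-F\|_{L^\infty(B)}\ge1$ for every ball $B$ and every $F\in\R^{m\times n}$.
\end{itemize}
In particular, $\varphi$ is the unique minimizer of \eqref{J} for its boundary values on every bounded open set, and it is nowhere $C^1$.
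\end{Theorem}

\begin{Remark}
a) For $m=1$, absolute minimizers of positive definite quadratic forms are infinity harmonic after a linear change of variables. They are thus of class $C^{1,\alpha}$, by \cite{Sav05,ES08} for $n=2$ and by the recent preprint \cite{OAI26} for $n\ge3$. For the state of the vectorial theory, see \cite{AK26,Mos26}.

b) Minimizers of smooth, uniformly convex integral functionals with quadratic growth are regular on an open set of full measure \cite{Eva86}. The nowhere $C^1$ maps of M\"uller and \v{S}ver\'ak \cite{MS03} are critical points of non-convex integrals. Theorem~\ref{theo:rigid} shows that in $L^\infty$ this degree of irregularity occurs for unique minimizers of a convex quadratic problem.
\end{Remark}

Some questions remain. We do not treat (Q1) for non-convex hulls under the stronger hypothesis that $D\varphi$ lies in a compact subset of $\inte\Rco E$, nor the version of (Q2) in which a non-convex constraint may be slightly enlarged. We also do not know whether the bounds on $m$ in Theorems~\ref{theo:plane} and~\ref{theo:rigid} are optimal, or whether the latter holds for $H=|\cdot|^2$.

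After the preliminaries in Section~\ref{sec:prelim}, we prove the two parts of Theorem~\ref{theo:eikonal} in Sections~\ref{sec:pos} and~\ref{sec:neg}. Section~\ref{sec:plane} contains the planar counterexample, and Section~\ref{sec:rigid} deals with absolute minimizers.

\section{Preliminaries}\label{sec:prelim}
We fix the notation and collect three elementary tools.

\subsection{Notation}
We write $A:B$ for the Euclidean product of matrices, $|A|$ for the associated norm, and $B_r(x)$ for open balls. We identify $\C$ with $\R^2$, and $\R^d$ with $\R^d\times\{0\}\subset\R^m$ if $d\le m$. A map is piecewise affine if it is affine on each of countably many disjoint open sets that cover its domain up to a null set.

The space $W_0^{1,\infty}(\Omega;\R^m)$ consists of the maps whose extension by zero is Lipschitz on $\R^n$. If the sets $U_j\subset\Omega$ are open and disjoint and the maps $w_j\in W_0^{1,\infty}(U_j;\R^m)$ have uniformly bounded gradients, then $\sum_jw_j\in W_0^{1,\infty}(\Omega;\R^m)$. We will also use that the gradients of two Lipschitz maps agree a.e.~on the set where the maps agree.

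\subsection{Data with a uniform margin}
The following result is classical \cite{DM99}. We recall the argument.

\begin{Lemma}\label{lem:classical}
Let $U\subset\R^n$ be bounded and open, and let $u\in W^{1,\infty}(U;\R^m)$ with $\|Du\|_\infty<1$. Then $u+W_0^{1,\infty}(U;\R^m)$ contains a piecewise affine map $v$ with $|Dv|<1$ a.e., and a map $\tilde v$ with $|D\tilde v|=1$ a.e.
\end{Lemma}
\begin{proof}
Let $\ell$ be the first order Taylor polynomial of $u$ at a point of differentiability $x$. Let $\zeta$ be a cut-off function for $B_r(x)$ with $\zeta=1$ on $B_{r/2}(x)$ and $|\nabla\zeta|\le C/r$. Then $u+\zeta(\ell-u)$ is affine on $B_{r/2}(x)$, and its gradient is bounded by $\|Du\|_\infty+o(1)$ as $r\to0$. By Vitali's theorem, we can do this on finitely many disjoint balls that fill half of $U$, with an arbitrarily small loss in the gradient bound. We repeat the step outside the closed inner balls, with summable radii and sufficiently small summable losses. The limit is $v$.

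Let $V$ be an affine piece of $v$, on which the gradient has rows $F_1,\dots,F_m$. Set $R=(1-\sum_{i\ge2}|F_i|^2)^{1/2}>|F_1|$. Replacing $v_1$ on $V$ by $x\mapsto\min_{y\in\partial V}(v_1(y)+R|x-y|)$, for every piece, yields $\tilde v$.
\end{proof}

\subsection{Restrictions and dense intervals}
Although they are imposed only almost everywhere, convex constraints pass to every submanifold.

\begin{Lemma}\label{lem:trace}
Let $K\subset\R^{m\times n}$ be compact and convex. Let $u$ be Lipschitz on an open set $U\subset\R^n$ with $Du\in K$ a.e., and let $\gamma:V\to U$ be smooth, where $V\subset\R^d$ is open. Then for a.e.~$z\in V$ there is $A\in K$ with $D(u\circ\gamma)(z)=A\,D\gamma(z)$.
\end{Lemma}
\begin{proof}
The mollifications $u_\rho$ of $u$ satisfy $Du_\rho\in K$ everywhere, so the claim holds for them. Locally, $D(u_\rho\circ\gamma)$ converges weakly in $L^2$ to $D(u\circ\gamma)$. The pointwise constraint defines a closed convex, hence weakly closed, subset of $L^2$.
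\end{proof}

\begin{Lemma}\label{lem:cantor}
There are intervals $I_j=(s_j-h_j,s_j+h_j)$, $j\in\mathbb N$, with disjoint closures and arbitrarily small total length, such that each point of $\Sigma:=\R\setminus\bigcup_jI_j$ is an accumulation point of the centers $s_j$.
\end{Lemma}
\begin{proof}
Run through the rationals. Around each one that is not yet covered, place a short closed interval $\overline{I_j}$ disjoint from the previous ones. Then $\bigcup_jI_j$ is dense. If an open interval around $s\in\Sigma$ met only finitely many $I_j$, it would be covered by their disjoint closures. It would then lie in one of them, contradicting $s\in\Sigma$. Since $h_j\to0$, the claim follows.
\end{proof}

\section{Solvability in the plane}\label{sec:pos}
This section is devoted to Theorem~\ref{theo:eikonal}\,$(i)$. The task is to turn the pointwise inequality $|Du(x)|<1$ into a strict bound on a whole neighborhood of $x$, without changing the boundary values.

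\subsection{A variation on squares}
For $m\ge2$, truncating or cutting off a map may violate the constraint where it is active. We compensate for this error by a simultaneous deformation of the domain. The dual counterpart of such a deformation is the stationarity of the currents in \cite{KM25,Mos26}.

\begin{Lemma}\label{lem:square}
Let $Q=(0,1)^2$, and let $u:\overline Q\to\R^m$ be Lipschitz with $|Du|\le1$ a.e. Let $F\in\R^{m\times2}$ with $|F|<1$, and set $\delta=\delta_F:=(1-|F|^2)/1000$. Suppose that
\begin{equation}\label{corner}
|u(x)-u(a)-F(x-a)|\le\delta|x-a|
\end{equation}
for all $x\in\overline Q$ and each of the four vertices $a$. Then there is $v\in u+W_0^{1,\infty}(Q;\R^m)$ with $\|Dv\|_{L^\infty(Q')}<1$ for every $Q'\Subset Q$.
\end{Lemma}
\begin{proof}
Write $X=x_1(1-x_1)$, $Y=x_2(1-x_2)$, $X'=1-2x_1$ and $Y'=1-2x_2$, and define
\[
\eta=X^4Y^4,\qquad \xi=(X'X^3Y^6,\;Y'Y^3X^6).
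\]
Since $(X')^2=1-4X$, we have
\[
\partial_1\xi_1=(3-14X)X^2Y^6,\qquad\partial_2\xi_1=6X'Y'X^3Y^5,
\]
and symmetrically for $\xi_2$. In particular,
\begin{equation}\label{sqrteta}
|\xi|+|D\xi|+|\nabla\eta|\le C\sqrt\eta\quad\text{in }Q.
\end{equation}

\emph{Step 1: Interpolation.} Let $b$ be the bilinear interpolant of $x\mapsto u(x)-Fx$ at the vertices. Set $\ell(x)=Fx+b(x)$ and $w=u-\ell$. By \eqref{corner}, $|Db|\le2\delta$, and hence $|w(x)|\le3\delta|x-a|$ for each vertex $a$. The nearest vertex has distance at most $2(X+Y)$ from $x$. Therefore,
\begin{equation}\label{west}
|D\ell|\le|F|+2\delta,\qquad|w|\le6\delta(X+Y).
\end{equation}

\emph{Step 2: Two pointwise inequalities.} Let $P\in\R^{m\times2}$ have columns $p_1,p_2$ and satisfy $|P|\le1$. Set $\alpha=|p_1|Y/X$ and $\beta=|p_2|X/Y$. In the sum $P:(PD\xi)=\sum_{i,j}(p_i\cdot p_j)\,\partial_j\xi_i$, the terms with $i=1$ equal
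\[
\eta\Bigl[(3-14X)\alpha^2+6X'Y'(p_1\cdot p_2)\frac YX\Bigr]\ge\eta(3\alpha^2-10\alpha)\ge\eta(2\alpha^2-25).
\]
Here we used $X\alpha\le\frac14$. By symmetry,
\begin{equation}\label{inner}
P:(PD\xi)\ge\eta\,(2\alpha^2+2\beta^2-50).
\end{equation}
Next, $|P\nabla\eta|\le4\eta(|p_1|/X+|p_2|/Y)$, so that \eqref{west} gives
\begin{equation}\label{outer}
|P:(w\otimes\nabla\eta)|\le24\delta\eta\,(2+\alpha+\beta)\le\delta\eta\,(72+12\alpha^2+12\beta^2).
\end{equation}

\emph{Step 3: The variation.} By \eqref{sqrteta}, the extension of $\xi$ by zero is of class $C^1$. For small $t>0$, the map $\Psi=\mathrm{id}-6t\delta\xi$ is thus a diffeomorphism of $\R^2$ that fixes the complement of $Q$. Define
\[
v=(1-t\eta)\,u\circ\Psi+t\eta\,\ell\ \in u+W_0^{1,\infty}(Q;\R^m).
\]
With $P=Du\circ\Psi$, we have a.e.~that $|P|\le1$ and $Dv=P+tM+t^2R$, where
\begin{align*}
M&=-6\delta PD\xi-\eta P+\eta D\ell-w\otimes\nabla\eta,\\
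R&=6\delta\eta PD\xi-t^{-1}(u\circ\Psi-u)\otimes\nabla\eta.
\end{align*}
Since $|u\circ\Psi-u|\le6t\delta|\xi|$, it follows from \eqref{sqrteta} that $|M|^2+|R|\le C\eta$, with $C$ independent of $t$. When we insert \eqref{west}, \eqref{inner} and \eqref{outer}, the terms with $\alpha$ and $\beta$ cancel, and
\[
2P:M\le2\eta\bigl(-|P|^2+|P||F|+374\delta\bigr)\le\eta\bigl(-|P|^2+|F|^2+748\delta\bigr).
\]
Consequently,
\[
|Dv|^2\le(1-t\eta)|P|^2+t\eta\bigl(|F|^2+748\delta+Ct\bigr)\le1-t\eta\,(252\delta-Ct).
\]
As $\eta>0$ in $Q$, any sufficiently small $t$ gives the claim.
\end{proof}

\subsection{The set of strict subsolvability}
Fix $\varphi\in W^{1,\infty}(\Omega;\R^m)$ with $|D\varphi|\le1$ a.e., and let
\[
\mathcal A=\{u\in\varphi+W_0^{1,\infty}(\Omega;\R^m):|Du|\le1\text{ a.e.}\}.
\]
Denote by $O$ the union of all open balls $B\subset\Omega$ such that $\|Dv\|_{L^\infty(B)}<1$ for some $v\in\mathcal A$.

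\begin{Proposition}\label{prop:O}
Let $m=1$ or $n\le2$. Then every $u\in\mathcal A$ satisfies $|Du|=1$ a.e.~in $\Omega\setminus O$.
\end{Proposition}
\begin{proof}
We show that $O$ contains almost every point $x$ at which $u$ is differentiable with $|Du(x)|<1$.

For $n=1$, replace $u$ by its chord on a short interval around $x$. For $m=1$, let $\ell$ be the Taylor polynomial at $x$, and let $h(y)=(1-|Du(x)|)(|y-x|-r/2)^+$. If $r$ is small, $\max\{\ell-h,\min\{u,\ell+h\}\}$ equals $u$ on $\partial B_r(x)$ and $\ell$ on $B_{r/2}(x)$, and its gradient is bounded by $1$. Hence $x\in O$ in both cases.

Now let $n=2$. For a rational matrix $F$ with $|F|<1$ and $j\in\mathbb N$, let $G_{F,j}$ be the Borel set of all $a$ such that $\overline{B_{1/j}(a)}\subset\Omega$ and
\[
|u(y)-u(a)-F(y-a)|\le\delta_F|y-a|\quad\text{for all }y\in\overline{B_{1/j}(a)}.
\]
These countably many sets cover all the points under consideration. It therefore suffices to treat a density point $x$ of one such set $G=G_{F,j}$.

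Consider the points $a\in x-(0,r)^2$ for which some vertex of the square $a+(0,r)^2$ lies outside $G$. They form a set of measure at most $4\mathcal L^2\bigl((x+(-r,r)^2)\setminus G\bigr)$, which is less than $r^2$ for small $r$. So $x$ lies in an open square of diameter less than $1/j$ with all four vertices in $G$. After rescaling, Lemma~\ref{lem:square} applies to this square and shows that $x\in O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:eikonal}\,$(i)$]
If $O=\emptyset$, then $|D\varphi|=1$ a.e.~and we take $u=\varphi$. Otherwise, write $O=\bigcup_{j\ge1}B_j$, with $v_j\in\mathcal A$ such that $\|Dv_j\|_{L^\infty(B_j)}<1$. For small $t>0$, the map
\[
u_0=(1-t)\varphi+t\sum_{j\ge1}2^{-j}v_j\in\mathcal A
\]
satisfies $\|u_0-\varphi\|_\infty<\eps/2$. Moreover, $\|Du_0\|_{L^\infty(U)}<1$ for every $U\Subset O$, and $|Du_0|=1$ a.e.~outside $O$ by Proposition~\ref{prop:O}.

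Cover $O$, up to a null set, by disjoint open cubes $U\Subset O$ of diameter less than $\eps/4$. On each of them, replace $u_0$ by the map $\tilde v$ from Lemma~\ref{lem:classical}. This changes $u_0$ by at most $\eps/2$ and produces $u$. If $|D\varphi|<1$ a.e., then $O$ has full measure by Proposition~\ref{prop:O}, and the piecewise affine maps from Lemma~\ref{lem:classical} produce $v$.
\end{proof}

\section{Non-solvability in higher dimensions}\label{sec:neg}
Here we prove Theorem~\ref{theo:eikonal}\,$(ii)$. The building blocks are the winding maps
\[
\Phi_k(re^{i\theta})=\frac{re^{ik\theta}}{\sqrt{1+k^2}},\qquad k\ge2.
\]
They solve the planar eikonal equation and tend to zero locally uniformly as $k\to\infty$. Nevertheless, they admit no perturbation within the constraint.

\begin{Lemma}\label{lem:winding}
If $v\in\Phi_k+W_0^{1,\infty}(B_R(0);\R^m)$ satisfies $|Dv|\le1$ a.e., then $v=\Phi_k$.
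\end{Lemma}
\begin{proof}
Let $\lambda=r^{k^2-1}$. In polar coordinates, one computes that $|D\Phi_k|=1$ and
\[
\operatorname{div}(\lambda D\Phi_k)=\frac1r\partial_r\bigl(r^{k^2}\partial_r\Phi_k\bigr)+r^{k^2-3}\partial_\theta^2\Phi_k=0.
\]
The field $\lambda D\Phi_k$ is locally Lipschitz, so this holds in the sense of distributions on $\R^2$. Hence,
\[
\int\lambda|Dv-D\Phi_k|^2=\int\lambda(|Dv|^2-1)-2\int\lambda D\Phi_k:(Dv-D\Phi_k)\le0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:eikonal}\,$(ii)$]
We may assume that $\eps<\mathcal L^n(\Omega)$. Write $x=(z,s,y)\in\C\times\R\times\R^{n-3}$, and choose $R$ such that $\overline\Omega$ lies in the cylinder $Z=\{|z|<R\}$. Take $I_j$ and $\Sigma$ from Lemma~\ref{lem:cantor}, with total length so small that $S=\{x\in\Omega:s\in\Sigma\}$ satisfies $\mathcal L^n(\Omega\setminus S)<\eps$. Pick integers $k_j\ge2$ with $\pi R<2h_jk_j$, and define on $Z$
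\[
\varphi(z,s,y)=\begin{cases}\cos\Bigl(\dfrac{\pi(s-s_j)}{2h_j}\Bigr)\Phi_{k_j}(z)&\text{if }s\in I_j,\\[1mm]0&\text{if }s\in\Sigma.\end{cases}
\]
For $s\in I_j\setminus\{s_j\}$ and $z\neq0$, with $\vartheta=\pi(s-s_j)/(2h_j)$, we have
\[
|D\varphi|^2=\cos^2\vartheta+\frac{\pi^2|z|^2}{4h_j^2(1+k_j^2)}\sin^2\vartheta<1.
\]
Thus $\varphi$ is Lipschitz and $|D\varphi|<1$ a.e.

Let $u\in\varphi+W_0^{1,\infty}(\Omega;\R^m)$ with $|Du|\le1$ a.e., and extend it by $\varphi$ to $Z$. For all $j$ and $y$, the map $u(\cdot,s_j,y)$ agrees with $\Phi_{k_j}$ near $\partial B_R(0)$. Its gradient is bounded by $1$ due to Lemma~\ref{lem:trace}. By Lemma~\ref{lem:winding}, $u=\varphi$ whenever $s=s_j$. Since the centers accumulate at every point of $\Sigma$, continuity gives $u=\varphi=0$ on $S$, and so $Du=0$ a.e.~in $S$.

In particular, the eikonal equation has no solution with datum $\varphi$. A piecewise affine $v\in\varphi+W_0^{1,\infty}(\Omega;\R^m)$ with $|Dv|<1$ a.e.~cannot exist either, since Lemma~\ref{lem:classical}, applied on each piece, would produce such a solution.
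\end{proof}

\begin{Remark}
Lemma~\ref{lem:square} needs control of $u$ only as seen from four points, and these can be chosen in any set of density one. In three dimensions, the analogous variation would need such control along the edges of a cube. In the example above, the edges of every cube around a point of $S$ cross the planes $\{s=s_j\}$.
\end{Remark}

\section{A planar counterexample}\label{sec:plane}
For Theorem~\ref{theo:plane} we need a rigid map that is supported in a strip. We choose the map and a divergence-free field first, and then a convex set to which the field is normal. This order of steps is familiar from counterexamples to regularity, see \cite{SY02,Str26}.

We write $p=(x,y)\in\R^2$ and $T=(-1,1)\times\R$, and we use the real scalar product on $\C^3=\R^6\subset\R^m$. Define
\[
\Phi(x,y)=\begin{cases}\bigl(e^{ix},e^{i(x+y)},e^{i(x-y)}\bigr)&\text{if }|x|\le1,\\ \frac12(3-|x|)^+\,\Phi(\operatorname{sgn}x,y)&\text{if }|x|>1.\end{cases}
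\]
For a small $\rho>0$, let $K_0$ be the union of the ball $\{|A|\le\rho\}\subset\R^{m\times2}$ and the closure of $\{D\Phi(p):|x|\notin\{1,3\}\}$. Let $K$ be the convex hull of the compact set $K_0$.

\begin{Lemma}\label{lem:strip}
For $\rho$ small enough, the following holds. If $u:\R^2\to\R^m$ is Lipschitz with $Du\in K$ a.e., and $u=\Phi$ on $\overline T$ outside a bounded set, then $u=\Phi$ on $\overline T$.
\end{Lemma}
\begin{proof}
For $p\in\overline T$, set
\[
f_+=i\bigl(e^{ix},e^{i(x+y)},0\bigr),\quad f_-=i\bigl(e^{ix},0,e^{i(x-y)}\bigr),\quad g=(1-x)f_++(1+x)f_-.
\]
Let $\sigma$ be the matrix with columns $\mu g-g_y$ and $g_x$, where $\mu>4$ is large.

\emph{Step 1: The field $\sigma$ is normal to $K$.} For $p,p'\in\overline T$ and $(\alpha,\beta)=p'-p$, we have
\begin{equation}\label{pairing}
f_\pm(p)\cdot\Phi(p')=\sin\alpha+\sin(\alpha\pm\beta).
\end{equation}
Differentiating this identity, we obtain for $p,p'\in T$ that
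\[
\sigma(p):D\Phi(p')=2\mu\cos\alpha+\bigl(\mu(1-x)-1\bigr)\cos(\alpha+\beta)+\bigl(\mu(1+x)-1\bigr)\cos(\alpha-\beta).
\]
The value at $p'=p$ is $4\mu-2$. Suppose that $x\ge0$; the other case is symmetric. Since $\alpha+\beta=2\alpha-(\alpha-\beta)$, we have $1-\cos(\alpha+\beta)\le6(1-\cos\alpha)+3(1-\cos(\alpha-\beta))$. Therefore,
\[
4\mu-2-\sigma(p):D\Phi(p')\ge(2\mu-6)(1-\cos\alpha)+(\mu-4)(1-\cos(\alpha-\beta)).
\]
The right-hand side vanishes only if $\alpha,\beta\in2\pi\mathbb Z$, and then $D\Phi(p')=D\Phi(p)$. The same applies to limits of these gradients at $\partial T$.

For $p'\notin\overline T$, the bound $|g(p)\cdot\Phi(\pm1,y')|\le4$ gives $\sigma(p):D\Phi(p')\le2\mu+C$, with $C$ independent of $\mu$. We fix $\mu$ so that this is at most $4\mu-3$. Then we fix $\rho\le\frac12$ so that $\rho\sup|\sigma|\le4\mu-3$. It follows that, for $p\in T$ and $A\in K$,
\begin{equation}\label{bulk}
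\sigma(p):(A-D\Phi(p))\le0,\quad\text{with equality only if }A=D\Phi(p).
\end{equation}
Moreover, \eqref{pairing} gives $\pm f_\pm(p)\cdot\Phi_y(p')=\cos(\alpha\pm\beta)$ for $p,p'\in\overline T$. Outside $\overline T$, the vector $\Phi_y$ is a multiple of its value on $\partial T$ by a factor in $[0,1]$. Since also $\rho|f_\pm|\le1$, we have
\begin{equation}\label{edge}
\pm f_\pm(p)\cdot\bigl(Ae_2-\Phi_y(p)\bigr)\le0\quad\text{for }p\in\overline T,\ A\in K.
\end{equation}

\emph{Step 2: Integration by parts.} Let $w=u-\Phi$ and $\psi=e^{-\mu y}g$. We integrate $\psi_x\cdot w_y-\psi_y\cdot w_x$ over $T$ by parts and find
\[
\int_Te^{-\mu y}\sigma:Dw+2\int_\R e^{-\mu y}\bigl[(f_+\cdot w_y)(-1,y)-(f_-\cdot w_y)(1,y)\bigr]\,dy=0.
\]
Both integrands are non-positive, by \eqref{bulk}, \eqref{edge} and Lemma~\ref{lem:trace}. So equality holds a.e.~in \eqref{bulk} with $A=Du(p)$. This means that $Dw=0$ a.e.~in $T$, and hence $w=0$ on $\overline T$.
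\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:plane}]
Take $I_j$ and $\Sigma$ from Lemma~\ref{lem:cantor} such that $S=\Omega\cap(\Sigma\times\R)$ has positive measure. Set $\varphi=0$ on $\Sigma\times\R$ and
\[
\varphi(x,y)=\frac{h_j}3\,\Phi\Bigl(\frac{3(x-s_j)}{h_j},\frac{3y}{h_j}\Bigr)\quad\text{for }x\in I_j.
\]
Then $\varphi$ is Lipschitz and $D\varphi\in K$ a.e. Let $u\in\varphi+W_0^{1,\infty}(\Omega;\R^m)$ with $Du\in K$ a.e., extended by $\varphi$ to $\R^2$. By Lemma~\ref{lem:strip} and rescaling, $u=\varphi$ on each line $\{x=s_j\}$. By continuity, $u=0$ on $S$. Thus $Du=0\notin\partial K$ a.e.~in $S$.
\end{proof}

\section{Nowhere $C^1$ absolute minimizers}\label{sec:rigid}
To prove Theorem~\ref{theo:rigid}, we replace the planes of Section~\ref{sec:neg} by thin cylinders. Unlike planes, these can be inserted into every open set. Throughout, $x=(z,s,y)\in\C\times\R\times\R^{n-3}$ and $\C^2\subset\R^m$. Maps of $z$ alone are also regarded as maps on $\R^n$.

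\subsection{The quadratic form and a rigid cylinder}
For $A\in\R^{m\times n}$ and $j=1,2$, let $A^j_l\in\C$ be the $j$th complex component of the $l$th column. Given an integer $k\ge2$ and $\tau>0$, set $k_1=k$, $k_2=k+1$ and
\[
H(A)=|A|^2-\sum_{j=1}^2\frac2{k_j}\im\bigl(\overline{A_1^j}A_2^j\bigr)+2\tau\sum_{j=1}^2\re\bigl(\overline{A_3^j}L_j(A)\bigr),
\]
where
\[
L_1(A)=\frac{k^2-1}{k+2}\,(A_1^2-iA_2^2),\qquad L_2(A)=-\frac{k(k+2)}{k-1}\,(A_1^1+iA_2^1).
\]
Choosing first $k$ large and then $\tau$ small, we achieve $\bigl|H(A)-|A|^2\bigr|\le\eps|A|^2$. We denote the symmetric bilinear form of $H$ by $\mathcal B$.

Let $A^j_r$ and $A^j_\theta$ be the components of $Ae_r$ and $Ae_\theta$, where $(e_r,e_\theta)$ is the orthonormal polar frame of the $z$-plane. Completing the square gives
\begin{equation}\label{polar}
|A_1^j|^2+|A_2^j|^2-\frac2{k_j}\im\bigl(\overline{A_1^j}A_2^j\bigr)=\Bigl|A_r^j+\frac i{k_j}A_\theta^j\Bigr|^2+\Bigl(1-\frac1{k_j^2}\Bigr)|A_\theta^j|^2.
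\end{equation}
Let $a=(k_1^2+k_2^2-2)^{-1/2}$. Define $\chi(r)=\cos(\log r)$ if $|\log r|\le\pi/2$ and $\chi(r)=0$ otherwise, and set
\[
\Phi(re^{i\theta})=a\,r\chi(r)\,\bigl(e^{ik_1\theta},e^{ik_2\theta}\bigr).
\]
This map is Lipschitz, compactly supported in $\C$, and smooth outside two circles. By \eqref{polar},
\begin{equation}\label{Hbubble}
H(D\Phi)=2a^2r^2\chi'(r)^2+\chi(r)^2.
\end{equation}
As $2a^2<1$, this equals $1$ on the unit circle and is less than $1$ elsewhere.

\begin{Lemma}\label{lem:cylinder}
Let $u:\R^n\to\R^m$ be Lipschitz with $H(Du)\le1$ a.e. If $u=\Phi$ on the cylinder $\{|z|=1\}$ outside a bounded set, then $u=\Phi$ on the whole cylinder.
\end{Lemma}
\begin{proof}
Let $P=D\Phi(e^{i\theta})$. Then $H(P)=1$, $P_r^j=ae^{ik_j\theta}$ and $P_\theta^j=ik_jae^{ik_j\theta}$, and all other entries vanish. The first square in \eqref{polar} therefore vanishes at $P$. From $A_1^j\pm iA_2^j=e^{\pm i\theta}(A_r^j\pm iA_\theta^j)$, we obtain $L_j(P)=a(k_j^2-1)e^{ik_j\theta}$. Hence, for every matrix $A$,
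\begin{equation}\label{B}
\mathcal B(P,A)=a\sum_{j=1}^2(k_j^2-1)\re\Bigl[e^{-ik_j\theta}\Bigl(-\frac i{k_j}A_\theta^j+\tau A_3^j\Bigr)\Bigr].
\end{equation}
Only directions tangent to the cylinder appear here.

Fix $y$, and let $w(\theta,s)=u(e^{i\theta},s,y)-\Phi(e^{i\theta})$. By Lemma~\ref{lem:trace}, for a.e.~$(\theta,s)$ there is $A$ with $H(P+A)\le1$, $\partial_\theta w=Ae_\theta$ and $\partial_sw=Ae_3$. Then $2\mathcal B(P,A)\le-H(A)$, and \eqref{B} gives
\[
2a\sum_{j=1}^2(k_j^2-1)\re\Bigl[e^{-ik_j\theta}\Bigl(-\frac i{k_j}\partial_\theta w^j+\tau\partial_sw^j\Bigr)\Bigr]\le-(1-\eps)\bigl(|\partial_\theta w|^2+|\partial_sw|^2\bigr).
\]
We multiply by $e^{s/\tau}$ and integrate over $(0,2\pi)\times\R$. After an integration by parts, the two terms in the round brackets become $w^j$ and $-w^j$. So the integral on the left is zero. Thus $w$ is constant, and it vanishes because it does so for large $|s|$.
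\end{proof}

\subsection{Inserting cylinders densely}
We now place a rescaled copy of $\Phi$ in each member of a countable base of open discs $(U_j)_{j\ge1}$ of $\C$.

\begin{proof}[Proof of Theorem~\ref{theo:rigid}]
\emph{Step 1: Construction.} We define Lipschitz maps $\varphi_j:\C\to\C^2$ and finite unions of circles $N_j$ such that, outside $N_j$, the map $\varphi_j$ is of class $C^1$ and $H(D\varphi_j)<1$. We start with $\varphi_0=0$ and $N_0=\emptyset$.

Given $\varphi_{j-1}$, choose a disc $D_j=B_{\rho_j}(z_j)\Subset U_j\setminus N_{j-1}$ with $\rho_j\le2^{-j}$. Let $c_j=\varphi_{j-1}(z_j)$, and note that $\kappa:=\max_{\overline{D_j}}H(D\varphi_{j-1})^{1/2}<1$. For any $\delta>0$, a logarithmic cut-off provides a smooth function $\zeta:[0,\infty)\to[0,1]$ with $|r\zeta'(r)|\le\delta$ that vanishes on some interval $[0,\rho']$ and equals $1$ for $r\ge\rho_j/2$. Consider
\[
\tilde\varphi(z)=c_j+\zeta(|z-z_j|)\bigl(\varphi_{j-1}(z)-c_j\bigr).
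\]
Since $H^{1/2}$ is a norm, $H(D\tilde\varphi)^{1/2}\le\kappa+C\delta<1$ on $D_j$ if $\delta$ is small. Moreover, $\tilde\varphi=c_j$ on $B_{\rho'}(z_j)$. Take $0<r_j<e^{-\pi/2}\rho'$, and set
\[
\varphi_j(z)=\tilde\varphi(z)+r_j\Phi\Bigl(\frac{z-z_j}{r_j}\Bigr).
\]
Let $N_j$ consist of $N_{j-1}$, the circle $\Gamma_j=\partial B_{r_j}(z_j)$, and the two concentric circles of radii $e^{\pm\pi/2}r_j$. In view of \eqref{Hbubble}, this completes the induction.

The maps $\varphi_j$ and $\varphi_{j-1}$ agree outside $D_j$, and they differ by at most $C2^{-j}$. So $\varphi_j$ converges uniformly to a bounded Lipschitz map $\varphi$. Since later discs avoid $\Gamma_j$, we have
\begin{equation}\label{oncircle}
\varphi(z)=c_j+r_j\Phi\Bigl(\frac{z-z_j}{r_j}\Bigr)\quad\text{for }z\in\Gamma_j.
\end{equation}

\emph{Step 2: Proof of $(i)$.} Outside $\bigcup_{l>j}D_l$ we have $\varphi=\varphi_j$, and hence $H(D\varphi)<1$ a.e.~there. The area of this union tends to zero as $j\to\infty$.

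\emph{Step 3: Proof of $(ii)$.} Let $u$ be as in $(ii)$, extended by $\varphi$ to $\R^n$. By \eqref{oncircle}, Lemma~\ref{lem:cylinder} applies to $x\mapsto r_j^{-1}\bigl(u((z_j,0,0)+r_jx)-c_j\bigr)$. It yields $u=\varphi$ on $\Gamma_j\times\R^{n-2}$. These cylinders are dense in $\R^n$, so $u=\varphi$. In particular, every other competitor $u$ satisfies $J(u,\Omega)>1\ge J(\varphi,\Omega)$.

\emph{Step 4: Proof of $(iii)$.} The ball $B$ contains a circle $\Gamma_j\times\{(s,y)\}$. By \eqref{oncircle}, the tangential derivative of $x\mapsto\varphi(x)-Fx$ along this circle is
\[
\bigl(ik_1ae^{ik_1\theta},\,ik_2ae^{ik_2\theta}\bigr)-Fe_\theta.
\]
By Lemma~\ref{lem:trace}, its modulus is at most $\|D\varphi-F\|_{L^\infty(B)}$. On the other hand, $Fe_\theta$ contains only the frequencies $\pm1$, while $k_1,k_2\ge2$. By orthogonality, the mean square of the tangential derivative is at least $a^2(k_1^2+k_2^2)>1$.
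\end{proof}

\begin{thebibliography}{99}
\bibitem{AK26} H.~Abugirda and N.~Katzourakis. An introduction to the vectorial calculus of variations in $L^\infty$ and Aronsson PDE systems. arXiv:2608.15852, 2026.
\bibitem{BF94} A.~Bressan and F.~Flores. On total differential inclusions. \emph{Rend. Sem. Mat. Univ. Padova} 92:9--16, 1994.
\bibitem{DM98} B.~Dacorogna and P.~Marcellini. Cauchy--Dirichlet problem for first order nonlinear systems. \emph{J. Funct. Anal.} 152:404--446, 1998.
\bibitem{DM99} B.~Dacorogna and P.~Marcellini. \emph{Implicit Partial Differential Equations}. Birkh\"auser, Boston, 1999.
\bibitem{DP99} F.~S. De~Blasi and G.~Pianigiani. On the Dirichlet problem for first order partial differential equations. A Baire category approach. \emph{NoDEA} 6:13--34, 1999.
\bibitem{DMu19} R.~Deville and C.~Mudarra. Approximation of Lipschitz functions preserving boundary values. arXiv:1810.04205, 2018.
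\bibitem{Eva86} L.~C. Evans. Quasiconvexity and partial regularity in the calculus of variations. \emph{Arch. Rational Mech. Anal.} 95:227--252, 1986.
\bibitem{ES08} L.~C. Evans and O.~Savin. $C^{1,\alpha}$ regularity for infinity harmonic functions in two dimensions. \emph{Calc. Var.} 32:325--347, 2008.
\bibitem{GPP06} A.~Garroni, M.~Ponsiglione and F.~Prinari. From 1-homogeneous supremal functionals to difference quotients: relaxation and $\Gamma$-convergence. \emph{Calc. Var.} 27:397--420, 2006.
\bibitem{KM25} N.~Katzourakis and R.~Moser. Minimisers of supremal functionals and mass-minimising 1-currents. arXiv:2403.06727, 2024.
\bibitem{KSS15} B.~Kirchheim, E.~Spadaro and L.~Sz\'ekelyhidi~Jr. Equidimensional isometric maps. \emph{Comment. Math. Helv.} 90:761--798, 2015.
\bibitem{Mos26} R.~Moser. A characterisation of $\infty$-harmonic maps in terms of 1-currents. arXiv:2606.10897, 2026.
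\bibitem{MS03} S.~M\"uller and V.~\v{S}ver\'ak. Convex integration for Lipschitz mappings and counterexamples to regularity. \emph{Ann. of Math.} 157:715--742, 2003.
\bibitem{OAI26} OpenAI. Uniform interior $C^{1,\alpha}$ estimates for infinity-harmonic functions. Preprint, github.com/openai/math, 2026.
\bibitem{Sav05} O.~Savin. $C^1$ regularity for infinity harmonic functions in two dimensions. \emph{Arch. Ration. Mech. Anal.} 176:351--361, 2005.
\bibitem{Str26} A.~Strong. Regularity of minimisers for the $p$-distance functional. arXiv:2611.14450, 2026.
\bibitem{SY02} V.~\v{S}ver\'ak and X.~Yan. Non-Lipschitz minimizers of smooth uniformly convex functionals. \emph{Proc. Natl. Acad. Sci. USA} 99:15269--15276, 2002.
\end{thebibliography}

\end{document}
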